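\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Poi}{\rho_2^{\mathrm{POISSON}}}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}}
\newcommand{\pf}{\noindent{\bf Proof}: }

\newtheorem{theo}{Theorem}[subsection]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\begin{document}

\begin{center}
{\bf\Large An elementary proof of Poisson pair correlation\\[3pt]
for integrable quantum maps in genus zero}\\ \medskip
Claude. Autonomous unpublished manuscript
\end{center}

\setcounter{section}{-1}

\begin{abstract}
Zelditch's theorem on the quantum maps $\exp itN(\alpha\phi(\hat I)+\beta\hat I)$
over $\C P^1$, with $\phi''\neq0$, states that their pair correlation functions
tend to the Poisson limit in mean square over $(\alpha,\beta)$, at the rate
$(\log N)^2/N$. We give a short proof which uses no Fourier analysis. Pairs of
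eigenvalues are regarded as chords of the graph of $\phi$, and the correlation of
two chords is estimated from periodicity alone. The proof gives the sharp rate
$(\log N)/N$ and requires no smoothness of the test function. Almost everywhere
convergence follows along $N_m=[m(\log m)^4]$, and also for the Ces\`aro means,
whether or not $\phi$ is a polynomial.
\end{abstract}

\tableofcontents

\section{Introduction}

The subject of this paper is the theorem of Zelditch [Z] that the eigenangles of
completely integrable quantum maps on the Riemann sphere have Poisson pair
correlation, in mean square over a 2-parameter family. The proofs known to us
[Z][Z.Z] pass through exponential sums to a lattice point problem in six variables.
We show that both steps can be avoided. What remains is an argument of about a page,
which uses only changes of variable in integrals of periodic functions, and which
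gives a stronger result.

We begin by recalling the problem. At Planck constant $1/N$, a quantum map over
$\C P^1$ is a unitary $N\times N$ matrix $U_N$. Write its eigenvalues as
$e^{2\pi i\theta_1},\dots,e^{2\pi i\theta_N}$. The points $N(\theta_j+n)$,
$n\in\Z$, have mean spacing one, and their differences are recorded by the pair
correlation function (PCF)
\begin{equation}\label{PCF}
\rho_2^{(N)}(f)=\frac1N\sum_{j,k=1}^N\ \sum_{n\in\Z}f\bigl(N(\theta_j-\theta_k+n)\bigr).
\end{equation}
For Schwartz functions $f$, Poisson summation turns this into the expression
$N^{-2}\sum_\ell\hat f(\ell/N)\,|\mathrm{Tr}\,U_N^\ell|^2$ with which [Z] works.
According to the conjecture of Berry and Tabor [B.T], for a typical integrable
system the limit as $N\to\infty$ should be
$$\Poi(f)=f(0)+\int_\Rr f(x)\,dx .$$
There are exceptional systems, and so most rigorous results concern almost all
members of a family. This is the form of the theorems of Sarnak [Sa] on flat tori
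and of Rudnick and Sarnak [R.S] on $\alpha n^d$ mod $1$. Results under explicit
Diophantine conditions lie much deeper. See [E.M.M][K.M.W] for flat tori and boxes,
and [M.Y] for quadratic quantum maps averaged over $N$.

The models of [Z] are functions of a quantized action variable $\hat I$. All we need
to know about $\hat I$ is that its eigenvalues are simple and equally spaced. As in
[Z, \S4.5] we take them to be $j/N$, $1\le j\le N$; other conventions are covered by
the remark in \S\ref{sec:sum}. We call a Borel function $f:\Rr\to\C$ {\it
admissible} if $(1+x^2)f(x)$ is bounded. Schwartz functions are admissible, and so
are indicator functions of bounded intervals. Throughout, $N\ge2$.

The first result concerns the mean in time. It corresponds to [Z, Theorem B (a)],
and we include it because it falls out of the same two lemmas as the main theorem.
The number variance $\Sigma_2^{(N)}(L)$ is defined in \S\ref{sec:nv}.
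\medskip

\noindent{\bf Theorem A}\ \ {\it Let $\phi\in C^1[0,1]$ with $\phi'$ nowhere zero,
and let $U_{t,N}=\exp(itN\phi(\hat I))$. For $a<b$, $L>0$ and admissible $f$,
\begin{align*}
\frac1{b-a}\int_a^b\rho^{(N)}_{2,t}(f)\,dt&=\Poi(f)+O\Bigl(\frac{\log N}N\Bigr),\\
\frac1{b-a}\int_a^b\Sigma^{(N)}_{2,t}(L)\,dt&=L+O\Bigl(\frac{\log N}N\Bigr).
\end{align*}}

The main theorem concerns the variance in a 2-parameter family.
\medskip

\noindent{\bf Theorem B}\ \ {\it Let $\phi\in C^2[0,1]$ with $\phi''$ nowhere zero,
and let $\rho^{(N)}_{2;(t,\alpha,\beta)}$ be the PCF of
$\exp\bigl(itN(\alpha\phi(\hat I)+\beta\hat I)\bigr)$. For every $t\ne0$, every
$T>0$ and every admissible $f$,
$$\frac1{(2T)^2}\int_{-T}^T\int_{-T}^T
\bigl|\rho^{(N)}_{2;(t,\alpha,\beta)}(f)-\Poi(f)\bigr|^2\,d\alpha\,d\beta
=O\Bigl(\frac{\log N}{N}\Bigr).$$}

This contains the main result of [Z] (Theorem B (b), restated there as Theorem
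5.1.1), which asserts the bound $O((\log N)^2/N)$ when $\hat f\in C_0^\infty(\Rr)$.
In the next statement, convergence means convergence on every bounded interval and
on every continuous admissible function.
\medskip

\noindent{\bf Corollary}\ \ {\it Let $\phi$ be as in Theorem B and fix $t\neq0$.

\noindent{\rm(a)} If $\sum_m(\log N_m)/N_m<\infty$, in particular if
$N_m=[m(\log m)^4]$, then $\rho^{(N_m)}_{2;(t,\alpha,\beta)}\to\Poi$ for almost all
$(\alpha,\beta)$.

\noindent{\rm(b)} $\frac1M\sum_{N\le M}\rho^{(N)}_{2;(t,\alpha,\beta)}\to\Poi$ as
$M\to\infty$, for almost all $(\alpha,\beta)$.}
\medskip

Part (a) contains the corollary drawn in [Z]. Part (b) was proved in [Z.Add] for
polynomial $\phi$, by Weyl differencing and the metric theory of continued
fractions. In the Appendix, which is not needed for the proofs, we show that for
$\phi(x)=x^2$ the rate in Theorem B is attained and convergence along the full
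sequence of Planck constants fails almost everywhere.

Let us compare the argument with the earlier ones. In [Z] the PCF is expanded in
exponential sums, and the square $[-T,T]^2$ is majorized by Beurling--Selberg
functions. This leads to an equation and an inequality in six integer unknowns. The
inequality is analysed by applying the mean value theorem twice and inverting the
function that gives the intermediate point. The solutions are then counted with the
second moment of the divisor function. Zelditch and Zworski [Z.Z, \S4] give a
modified proof along the same lines. Both counts, as written in the arXiv versions,
end with the bound $(\log N)^3/N$.

Here we work with (\ref{PCF}) as it stands. A pair $k<j$ is a chord of the graph of
$\phi$, with a length $h=j-k$ and a slope $s$. After scaling out $t$, its
contribution to the error is a periodic function of $h(\beta+s\alpha)$ with mean
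zero. The correlation of two chords is therefore the integral over $\alpha$ of a
periodic function of $(s-s')\alpha$, again with mean zero. If the slopes are apart,
nearly all of this integral cancels. If they are close, we bound the integrand by
a greatest common divisor. By convexity, at most two chords of each length are close
to a given slope, and it only remains to add up.
\medskip

\noindent{\bf Sources of the method}\ \ The use of convexity to separate chords of
equal length is already present in [Z] and [Z.Z], in terms of intermediate points.
Estimating a variance through overlaps is a classical method of metric Diophantine
approximation [Sch][H]. Bloom, Chow, Gafni and Walker [B.C.G.W, \S3] applied it to
the pair correlation of dilated integer sequences, and our bound (\ref{near}) and
gcd sum (\ref{gcd}) are of the kind found there. The bound (\ref{far}) is an
approximate form, for real vectors, of the independence of non-parallel integer
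vectors used in the Khintchine--Groshev theorem (see [B.V]). The passage from a
variance bound to a subsequence is that of [Sa][R.S]. We use none of these results
as input.

\section{Pair correlation function and number variance}

\subsection{The error as a sum over pairs}\label{sec:F}

The measures $\rho_2^{(N)}$ and $\Poi$ are real and even. In proving Theorems A and
B we may therefore assume that $f$ is real and even, with $|f(x)|\le(1+x^2)^{-1}$.
Put
$$F(x)=\sum_{n\in\Z}f\bigl(N(x+n)\bigr)-\frac1N\int_\Rr f .$$
This function is even, has period $1$, and satisfies $\int_0^1F=0$ and
$F(0)=f(0)+O(1/N)$. By (\ref{PCF}),
$\rho_2^{(N)}(f)=\int f+\frac1N\sum_{j,k}F(\theta_j-\theta_k)$. Separating the terms
with $j=k$, we get
\begin{equation}\label{error}
\rho_2^{(N)}(f)-\Poi(f)=\frac2N\sum_{k<j}F(\theta_j-\theta_k)+O\Bigl(\frac1N\Bigr),
\end{equation}
with an absolute implied constant.

\begin{lem}\label{size}
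For $x\in\Rr$ and integers $1\le q\le N$,
$$\sum_{i=1}^q\bigl|F(x+i/q)\bigr|\le8,\qquad\mbox{and}\qquad\int_0^1|F|\le\frac8N .$$
\end{lem}

\pf The points $N(x+i/q+n)$, with $1\le i\le q$ and $n\in\Z$, form an arithmetic
progression of step $N/q\ge1$. The sum of $(1+y^2)^{-1}$ over them is at most its
maximum plus its integral, which is $1+\pi$. The constant term of $F$ adds at most
$q\pi/N\le\pi$. For the second bound, take $q=N$ and integrate over $x\in[0,1]$.\qed

\begin{lem}\label{periods}
Let $G$ be a bounded Borel function of period $P$ with $\int_0^PG=0$. For every
bounded interval $J$ and every real $\lambda\ne0$,
$$\Bigl|\int_JG(\lambda x)\,dx\Bigr|\le\frac1{|\lambda|}\int_0^P|G| .$$
\end{lem}

\pf Substitute $y=\lambda x$ and discard the complete periods.\qed

\subsection{The number variance}\label{sec:nv}

Let $\nu(x)$ count the points $N(\theta_j+n)$ in $(x,x+L]$. Its mean over a period
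is $L$, and the number variance is
$\Sigma_2^{(N)}(L)=\frac1N\int_0^N(\nu(x)-L)^2dx$. Two points at distance $y$ are
both counted for a set of $x$ of measure $\Lambda_L(y)=\max(L-|y|,0)$. Hence
$\Sigma_2^{(N)}(L)=\rho_2^{(N)}(\Lambda_L)-L^2$, that is,
\begin{equation}\label{nv}
\Sigma_2^{(N)}(L)-L=\rho_2^{(N)}(\Lambda_L)-\Poi(\Lambda_L).
\end{equation}
Since $\Lambda_L$ is continuous and admissible, each of our results on the PCF
applies to the number variance as well.

\section{Poisson statistics on average: Proof of Theorem A}

Here $\theta_j=\frac t{2\pi}N\phi(j/N)$. Let $c=\min|\phi'|$. For $k<j$ we have
$\theta_j-\theta_k=\lambda t$ with $|\lambda|\ge c(j-k)/2\pi$, so the two lemmas
give
$$\Bigl|\int_a^bF(\theta_j-\theta_k)\,dt\Bigr|\le\frac{16\pi}{cN(j-k)} .$$
The sum over $k<j$ is $O(\log N)$. The theorem follows from (\ref{error}) and
(\ref{nv}).\qed

\section{Mean square Poisson statistics: Proof of Theorem B}

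\subsection{The correlation of two chords}

The PCF depends only on $(t\alpha,t\beta)$, so after changing $T$ we may take
$t=2\pi$. Then
$$\theta_j=\alpha a_j+\beta j,\qquad a_j=N\phi(j/N).$$
Replacing $(\phi,\alpha)$ by $(-\phi,-\alpha)$ if necessary, we may assume
$\phi''\ge c>0$. This is used only through its consequence
\begin{equation}\label{convex}
a_{j+1}-2a_j+a_{j-1}\ge c/N\qquad(1<j<N).
\end{equation}

A {\it chord} is a pair $p=(k,j)$ with $1\le k<j\le N$. Its {\it length} is $h=j-k$
and its {\it slope} is $s=(a_j-a_k)/h$. Moving a chord one step to the right
increases its slope by the average of $h$ of the second differences (\ref{convex}).
Hence
\begin{equation}\label{sep}
\mbox{\it the slopes of the chords of any one length are at least $c/N$ apart.}
\end{equation}
The term of (\ref{error}) belonging to $p$ is
$$F_p(\alpha,\beta)=F(\theta_j-\theta_k)=F\bigl(h(\beta+s\alpha)\bigr).$$
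It has period $1$ in $\beta$, so it is enough to integrate over $J\times[0,1]$,
where $J=[-T,T]$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner
product and norm of $L^2(J\times[0,1])$.

\begin{prop}\label{two}
Let $p,p'$ be chords with lengths $h,h'$ and slopes $s,s'$. Then
\begin{align}
|\langle F_p,F_{p'}\rangle|&\le\frac{64}{N^2h\,|s-s'|}\qquad\mbox{if }s\ne s',\label{far}\\
|\langle F_p,F_{p'}\rangle|&\le\frac{64\,|J|\gcd(h,h')}{Nh}\qquad\mbox{in all cases.}\label{near}
\end{align}
\end{prop}

\pf For fixed $\alpha$, translate $\beta$ by $-s'\alpha$. This gives
$$\langle F_p,F_{p'}\rangle=\int_JK\bigl((s-s')\alpha\bigr)\,d\alpha,\qquad
K(x)=\int_0^1F\bigl(h(\beta+x)\bigr)\,F(h'\beta)\,d\beta .$$
The function $K$ has period $1/h$. Integrating first in $x$, we find
$$\int_0^{1/h}K=0,\qquad
\int_0^{1/h}|K|\le\frac1h\Bigl(\int_0^1|F|\Bigr)^2\le\frac{64}{N^2h}.$$
So (\ref{far}) follows from Lemma \ref{periods}.

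For (\ref{near}), translate $\beta$ by $i/h$ in the integral defining $K$, and
average over $i=1,\dots,h$. The first factor does not change. The argument of the
second is shifted by $ih'/h$, which runs equally often through the multiples of
$1/q$ modulo $1$, where $q=h/\gcd(h,h')\le N$. By Lemma \ref{size},
$$|K(x)|\le\int_0^1\bigl|F\bigl(h(\beta+x)\bigr)\bigr|\cdot
\frac1q\sum_{i=1}^q\bigl|F(h'\beta+i/q)\bigr|\,d\beta\le\frac8N\cdot\frac8q .$$
Integration over $J$ gives (\ref{near}).\qed

\subsection{Summation over chords}\label{sec:sum}

Put $H_N=\sum_{r=1}^N1/r\le1+\log N$. Fix a chord $p$ and a length $h'$, and sort
the chords $p'$ of length $h'$ according to whether $s'\ge s$ or $s'<s$. In each
class, apply (\ref{near}) to the chord whose slope is nearest to $s$. By
(\ref{sep}), the $r$th of the remaining chords has $|s-s'|\ge rc/N$, and to it we
apply (\ref{far}). Thus
$$\sum_{p'\ \mathrm{of\ length}\ h'}|\langle F_p,F_{p'}\rangle|
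\le\frac{128}{Nh}\Bigl(|J|\gcd(h,h')+\frac{H_N}c\Bigr).$$
There are fewer than $N$ chords $p$ of each length $h$. By symmetry, at the cost of
a factor $2$, we need only consider $h'\le h$. Therefore
$$\Bigl\|\sum_pF_p\Bigr\|^2\le256\sum_{h=1}^N\sum_{h'=1}^h
\Bigl(|J|\,\frac{\gcd(h,h')}h+\frac{H_N}{ch}\Bigr).$$
The second terms add up to $NH_N/c$. For the first terms, write $g=\gcd(h,h')$ and
$h=gq$. Given $g$ and $q$ there are at most $q$ values of $h'$, and each has
$g/h=1/q$. So
\begin{equation}\label{gcd}
\sum_{h=1}^N\sum_{h'=1}^h\frac{\gcd(h,h')}h\le\#\{(g,q):gq\le N\}\le NH_N .
\end{equation}
We conclude that
$$\Bigl\|\frac2N\sum_pF_p\Bigr\|^2\le1024\Bigl(|J|+\frac1c\Bigr)\frac{1+\log N}N .$$
In view of (\ref{error}), this proves Theorem B.\qed
\medskip

\noindent{\bf Remark}\ \ The estimate holds for any $N$ numbers $a_j$ satisfying
(\ref{convex}). It therefore also covers the polyhomogeneous phases
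$\phi+N^{-1}\phi_{-1}+\cdots$ of [Z, \S4.3], which satisfy (\ref{convex}) with $c/2$
for large $N$. It covers the convention $-N\le j\le N$ too, when $\phi''\neq0$ on
$[-1,1]$: apply it with the dimension $2N+1$ in place of $N$.

\subsection{Proof of the Corollary}

Put $X_N=\rho^{(N)}_{2;(t,\alpha,\beta)}(f)-\Poi(f)$ for a fixed admissible $f$. By
Theorem B, the two series
$$\sum_m|X_{N_m}|^2\qquad\mbox{and}\qquad\sum_N\frac{|X_N|^2}N$$
have finite integrals over every square, so they converge almost everywhere.
Convergence of the first gives $X_{N_m}\to0$. Convergence of the second gives
$\frac1M\sum_{N\le M}|X_N|^2\to0$ by Kronecker's lemma, and then
$\frac1M\sum_{N\le M}X_N\to0$ by Cauchy--Schwarz.

Now discard one null set, so that this holds for $w(x)=(1+x^2)^{-1}$ and for the
indicator functions of all bounded intervals with rational endpoints. Since the
measures are positive, convergence on every bounded interval follows by squeezing.
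Let $f$ be continuous with $|f|\le w$. On $[-R,R]$ it is a uniform limit of step
functions, so its integrals over $[-R,R]$ converge. The same is true of $w$. By
subtraction, the integrals of $w$ over $|x|>R$ tend to $\int_{|x|>R}w\,dx\le2/R$,
and they dominate those of $f$. Letting $R\to\infty$ completes the proof.\qed

\section{Appendix: The quadratic case}

Let $\phi(x)=x^2$ and $t=2\pi$. Chords with a common midpoint are now parallel:
\begin{equation}\label{parallel}
\theta_{n+r}-\theta_{n-r}=2r\Bigl(\beta+\frac{2n}N\,\alpha\Bigr).
\end{equation}
This identity sets two limits to what can be proved for general $\phi$.

\subsection{The logarithm cannot be removed}

\begin{prop}
Let $\hat f\in C_0^\infty(\Rr)$ be even and non-negative, with $\hat f\ge1$ on
$[-1,1]$. Then the mean square in Theorem B is $\gg(\log N)/N$ for large $N$.
\end{prop}

\pf We have $F(x)=\frac1N\sum_{\ell\ne0}\hat f(\ell/N)e^{2\pi i\ell x}$. So the main
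term of (\ref{error}) is a finite sum
$X=\sum_vc_ve^{2\pi i v\cdot(\alpha,\beta)}$ over distinct $v\in\Rr^2$, with
$c_v\ge0$. The weight $T^{-2}\Lambda_T(\alpha)\Lambda_T(\beta)$ is at most $1$, is
supported in $[-T,T]^2$, and has non-negative Fourier transform. Hence the integral
of $|X|^2$ over the square is at least $T^2\sum_vc_v^2$.

Let $Q=[N/4]$. By (\ref{parallel}), each triple with $N/4<n\le3N/4$ and
$1\le\ell,r\le Q$ contributes at least $N^{-2}$ to the coefficient of
$v=2\ell r\,(2n/N,1)$. Thus $\sum c_v^2\gg N^{-3}E$, where $E$ is the number of
solutions of $\ell r=\ell'r'$ in $[1,Q]^4$. The quadruples
$(\ell,r,\ell',r')=(xb,ya,xa,yb)$, with $a\le b\le Q$ coprime and $x,y\le Q/b$, are
distinct solutions. With $\varphi$ denoting Euler's function, we get
$E\ge\sum_{b\le Q}\varphi(b)[Q/b]^2\gg N^2\log N$. The term $O(1/N)$ in
(\ref{error}) is negligible in comparison.\qed

\subsection{The subsequence cannot be removed}

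We use the classical fact [Kh] that almost every real $\xi$ admits fractions $n/N$
with $N\to\infty$ and $N^2|\xi-n/N|\to0$. Good rational approximations were used in
a similar way by Walker [W] to produce an excess of close pairs.

\begin{prop}
For almost all $(\alpha,\beta)$, the full sequence
$\rho^{(N)}_{2;(t,\alpha,\beta)}$ does not converge to $\Poi$.
\end{prop}

\pf Let $\alpha\neq0$, and choose a fraction $u/q$ such that
$\xi=(u/q-\beta)/(2\alpha)$ lies in $(\frac14,\frac34)$. There are only countably
many fractions, so for almost all $(\alpha,\beta)$ this $\xi$ has approximations
$n/N$ as above. For $0<|r|<N/(4q)$ and large $N$ in this sequence, the indices
$n\pm rq$ lie in $[1,N]$, and (\ref{parallel}) gives
$$\theta_{n+rq}-\theta_{n-rq}=2ru+4\alpha rq\Bigl(\frac nN-\xi\Bigr)\in\Z+o(1/N)$$
uniformly in $r$. Together with the diagonal, these pairs give
$\rho_2^{(N)}([-\epsilon,\epsilon])\ge1+\frac1{2q}-o(1)$ for every $\epsilon>0$. The
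Poisson value is $1+2\epsilon$, which is smaller when $\epsilon<1/(4q)$.\qed
\medskip

\noindent{\bf Remark}\ \ For general $t$ and $u=q=1$, the same argument applies with
$\xi=(2\pi/t-\beta)/(2\alpha)$. The numbers $\xi$ that have such approximations with
denominators in a prescribed sequence $N_m\to\infty$ form a dense $G_\delta$. So for
every $(\alpha,\beta)$ with $\alpha\ne0$ there is a time $t\neq0$ at which
convergence fails along $N_m$. The null set in part (a) of the Corollary, and in
[Z, Corollary 5.1.2], must therefore be allowed to depend on $t$.

\end{document}
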